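\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\erfc}{\mathrm{erfc}}
\begin{document}

\title{Sharp lower bound on the breathing mode of confined one-dimensional bosons with attractive dipolar interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The breathing mode of a quasi-one-dimensional dipolar Bose gas has been predicted to dip below $\sqrt3$ times the trap frequency when the dipoles attract, signalling an instability. We study the generalized Gross-Pitaevskii theory with the full nonlocal dipolar kernel and any local equation of state whose chemical potential is convex in the density. We show that this class contains the exact Lieb-Liniger equation of state. For every polarization angle below the magic angle, every atom number and all interaction strengths, we prove that the ground state is unique and log-concave, and that every internal mode lies above $\sqrt3$ times the trap frequency. The constant is optimal, and the bound fails above the magic angle. For the many-body Hamiltonian itself, we prove a frequency-averaged form of the bound in the limit of many atoms per dipolar range, at any contact repulsion.
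\end{abstract}
\maketitle

\section{Introduction}

In a dipolar quantum gas confined to a tube, the orientation of the dipoles sets the sign and the strength of the long-range force. Experiments with dysprosium tune this force and the contact interaction independently, and follow their competition through the breathing mode of the cloud~\cite{tang,kao}.

For contact repulsion the behavior of this mode is well understood. The ratio of the breathing frequency $\omega_b$ to the trap frequency $\omega$ equals $2$ for the ideal and Tonks-Girardeau gases. It approaches $\sqrt3$ in the Thomas-Fermi regime between them~\cite{menotti,haller,reentrant}.

De Palo, Orignac, Chiofalo and Citro~\cite{depalo} extended the calculation to dipolar bosons. They inserted variational and perturbative equations of state into a generalized Gross-Pitaevskii equation (GPE) and evaluated a sum rule numerically. For attractive dipoles they found a sharp minimum with $\omega_b^2<3\omega^2$, followed by a steep rise, and interpreted this as an incipient instability. Later work related the rise to droplet formation~\cite{droplets}. O{\l}dziejewski \emph{et al.}~\cite{oldz} studied droplets with a functional that combines the Lieb-Liniger energy with the nonlocal dipolar kernel. Variational and sum-rule calculations of the breathing mode of dipolar droplets have also appeared recently~\cite{recent}. These studies rely on numerics at chosen parameters or on estimates that bound the lowest frequency from above. To our knowledge, no lower bound is available, so it has remained open how far attraction can soften the mode.

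Here we answer this question for a functional that contains the forms used in Refs.~\cite{depalo,oldz}. If the local chemical potential is convex in the density, dipolar attraction of any strength leaves all internal modes above $\sqrt3\,\omega$. The ground state is unique and has a single peak, and it passes from gas to droplet to soliton without a jump or a soft mode. It follows that the dip of Ref.~\cite{depalo} requires a loss of convexity in the equations of state used there. We show that no such loss occurs in the exact Lieb-Liniger energy, or in Bogoliubov theory with the full dipolar kernel.

The difficulty is that attraction makes the energy nonconvex in the density $n(z)$. We regard the density instead as a function of the number of atoms to the left of $z$. In this variable, the dipolar energy lies above its tangent plane at every log-concave profile. Convexity in Lagrangian variables is an idea of McCann~\cite{mccann}, who interpolates positions, whereas we interpolate densities. Uniqueness for attractive power-law kernels, without trap or local interaction, has recently been obtained by other methods~\cite{choquard}.

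Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:eos} discusses the equation of state. Section~\ref{sec:mode} derives the bounds and their consequences, and Sec.~\ref{sec:concl} concludes. Three longer arguments are given in the appendices.

\section{The model and the nonlocal Gross-Pitaevskii functional}
\label{sec:model}

We set $\hbar$ and the atomic mass to one. In the single-mode approximation, $N$ polarized bosons are described by~\cite{sma,depalo}
\begin{equation}
H=\sum_i\left(-\frac12\partial_{z_i}^2+\frac{\omega^2z_i^2}{2}\right)+\sum_{i<j}\left[g\,\delta(z_i-z_j)-w(z_i-z_j)\right],
\label{H}
\end{equation}
where
\begin{equation}
g=g_{1D}-\tfrac83V(\theta)l_\perp,\qquad
w(z)=-V(\theta)\,U(|z|/l_\perp),\qquad
V(\theta)=\frac{\mu_0\mu_D^2}{4\pi}\,\frac{1-3\cos^2\theta}{4l_\perp^3}.
\end{equation}
Here $g_{1D}$ is the van der Waals coupling, $l_\perp$ the transverse oscillator length, $\mu_D$ the magnetic moment, and $\theta\in[0,\pi/2]$ its angle with the tube. The kernel is
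\begin{equation}
U(u)=-2u+\sqrt{2\pi}\,(1+u^2)e^{u^2/2}\erfc(u/\sqrt2)=2\int_0^\infty t^2e^{-t^2/2-ut}\,dt .
\label{U}
\end{equation}
The integral form follows by differentiating $\int_0^\infty e^{-t^2/2-ut}dt=\sqrt{\pi/2}\,e^{u^2/2}\erfc(u/\sqrt2)$ twice.

Up to the magic angle, $\theta\le\theta_m=\arccos(1/\sqrt3)$, we have $V\le0$. The attraction is then a positive superposition of exponentials,
\begin{equation}
w(z)=\int_0^\infty e^{-\kappa|z|}\,d\nu(\kappa),\qquad d\nu=2|V|l_\perp^3\kappa^2e^{-\kappa^2l_\perp^2/2}\,d\kappa .
\label{cm}
\end{equation}
We assume $\theta\le\theta_m$ unless stated otherwise. Our lower bounds use only $\nu\ge0$ and $\int(1+\kappa)\,d\nu<\infty$.

The generalized Gross-Pitaevskii functional is
\begin{align}
F[n]&=F_0[n]+\frac{\omega^2}{2}S,\qquad S=\int z^2n\,dz,\nonumber\\
F_0[n]&=T+\int e(n)\,dz-\frac12\iint w(z-z')\,n(z)n(z')\,dz\,dz',\qquad T=\frac12\int(\partial_z\sqrt n)^2dz .
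\label{F}
\end{align}
It is defined for $n\ge0$ with $\int n\,dz=N$ and finite $T$ and $S$. The dynamics is $i\partial_t\phi=\delta F/\delta\phi^*$ with $n=|\phi|^2$, where $T$ is read as $\frac12\int|\partial_z\phi|^2dz$.

The local energy density $e(n)$ carries the short-range correlations. Choosing the Lieb-Liniger energy gives the functional of Ref.~\cite{oldz}. Setting $w=0$ and moving the whole bulk energy into $e$ gives that of Ref.~\cite{depalo}. More generally, any bulk energy $e_{\rm bulk}$ can be combined with the nonlocal kernel by taking
\begin{equation}
e(n)=e_{\rm bulk}(n)+\tfrac12Gn^2,\qquad G=\int w\,dz=4|V|l_\perp .
\label{bulk}
\end{equation}

\section{Equation of state}
\label{sec:eos}

Let $e$ be smooth for $n>0$ and continuously differentiable at $n=0$, with $e(0)=0$. The local chemical potential, energy per particle and pressure are
\begin{equation}
\mu=e',\qquad \varepsilon=e/n,\qquad P=n\mu-e=n^2\varepsilon' .
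\end{equation}
Our only further assumption is
\begin{equation}
\mu(n)\ \text{is convex}.
\label{C}
\end{equation}
We impose no sign on $P$ or $\mu'$, so negative pressures and spinodal regions are allowed. Since $\varepsilon(n)=\int_0^1\mu(tn)\,dt$, the function $\varepsilon$ is also convex, and
\begin{equation}
nP'-2P=n^3\varepsilon''\ge0 .
\label{poly}
\end{equation}
Adding a multiple of $n^2$ to $e$, as in Eq.~\eqref{bulk}, does not affect condition~\eqref{C}.

The condition holds for the mean-field energy $gn^2/2$ with either sign of $g$, and for the Tonks-Girardeau energy $\pi^2n^3/6$~\cite{kolomeisky}. It holds for the interpolation $e=gn^3/[2(n+a)]$, $a=3g/\pi^2$, of Ref.~\cite{oldz}, since $e'''=3ga^3/(n+a)^4$. It is preserved by Lee-Huang-Yang terms of the form $-n^{3/2}$ or $+n^{5/2}$.

It also holds for the \emph{exact} Lieb-Liniger energy $e_{LL}$~\cite{LL} at every repulsive coupling, as we prove in Appendix~\ref{app:LL}. This covers any prescription that absorbs part of the dipolar interaction into a positive, density-independent Lieb-Liniger coupling, such as that of Ref.~\cite{tang}.

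Finally, the condition survives when dipolar correlations are included at the Bogoliubov level. Let $v(k)=g-\hat w(k)$ be the Fourier transform of the full interaction. If $g\ge G$, then $v(k)\ge v(0)=g-G\ge0$. With $t_k=k^2/2$ and $E_k=\sqrt{t_k^2+2nt_kv(k)}$, the Bogoliubov energy density satisfies
\begin{equation}
e_B=\frac{v(0)n^2}{2}+\frac12\int\frac{dk}{2\pi}\left[E_k-t_k-nv(k)\right],\qquad
e_B'''=\frac32\int\frac{dk}{2\pi}\,\frac{t_k^3v(k)^3}{E_k^5}\ge0 .
\end{equation}

\section{The breathing mode}
\label{sec:mode}

Let $n$ be a minimizer of $F$, and let $n_t$ be the density obtained by displacing each atom from $z$ to $z+t\xi(z)$. In the hydrodynamic form of the linearized GPE, the squared mode frequencies are the stationary values of $Q[\xi]/\|\xi\|^2$, where
\begin{equation}
Q[\xi]=\frac{d^2}{dt^2}F[n_t]\Big|_{t=0},\qquad \|\xi\|^2=\int n\xi^2dz .
\end{equation}
A constant $\xi$ is the center-of-mass mode, with frequency $\omega$. The lowest internal frequency $\Omega$ and the sum-rule breathing frequency~\cite{menotti,depalo} are
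\begin{equation}
\Omega^2=\inf_{\int n\xi\,dz=0}\frac{Q[\xi]}{\|\xi\|^2},\qquad
\omega_b^2=-\frac{2S}{\partial S/\partial\omega^2}.
\label{defs}
\end{equation}
It suffices to take smooth $\xi$ with $\xi''$ of compact support. These generate all smooth, compactly supported density variations at fixed $N$.

Under condition~\eqref{C}, the following statements hold for all $\theta\le\theta_m$, $N>0$ and $\omega>0$, and for any dipolar strength and $l_\perp$.

\medskip\noindent
(i) \emph{The functional $F$ has exactly one minimizer $n$. It is positive and even, and $\ln n$ is concave. Any density $\tilde n$ with the same $N$ and second moment $\tilde S=b^2S$ satisfies}
\begin{equation}
F[\tilde n]-F[n]\ \ge\ \omega^2S\left(\frac1b+\frac{b^2}{2}-\frac32\right).
\label{global}
\end{equation}

\noindent
(ii) \emph{The internal modes satisfy}
\begin{equation}
\omega_b^2\ \ge\ \Omega^2\ \ge\ 3\omega^2+\frac14\left(\frac{n(0)}{N}\right)^4 .
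\label{main}
\end{equation}
\emph{More generally, let $0\le\alpha\le1$ be such that $nP'\ge(2+\alpha)P$ at all densities up to $n(0)$. Then}
\begin{equation}
\Omega^2\ \ge\ (3+\alpha)\,\omega^2+\frac{1-\alpha}{4}\left(\frac{n(0)}{N}\right)^4 .
\label{mainalpha}
\end{equation}

\medskip
The right side of Eq.~\eqref{global} is the cost of dilating a Thomas-Fermi cloud by the factor $b$, so the inequality extends the frequency bound to finite amplitude. The number $\alpha$ depends only on the local term. For $e=\pi^2n^3/6$, or $e=gn^2/2$ with $g\le0$, one may take $\alpha=1$, and then $\Omega\ge2\omega$.

\subsection{The density as a function of the atom label}

For a positive density, define $m=\int_{-\infty}^zn\,dz'\in(0,N)$ and $y(m)=n(z(m))$. A dot denotes $d/dm$. Since $\partial_z\ln n=\dot y$, the density is log-concave exactly when $y$ is concave. The distance between the atoms labelled $m_1<m_2$ is $D=\int_{m_1}^{m_2}dm/y$. For a centered cloud,
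\begin{equation}
F=\int_0^N\left[\frac{\dot y^2}{8}+\varepsilon(y)\right]dm+\iint_{m_1<m_2}\left[\frac{\omega^2D^2}{2N}-w(D)\right]dm_1dm_2 ,
\label{Fy}
\end{equation}
with $y(0)=y(N)=0$.

For each exponential in Eq.~\eqref{cm}, introduce the fields created by the atoms to the left and to the right of $z(m)$:
\begin{equation}
L=\int_0^\infty e^{-\kappa r}n(z-r)\,dr,\qquad R=\int_0^\infty e^{-\kappa r}n(z+r)\,dr .
\end{equation}
They satisfy $0<L\le m$, $0<R\le N-m$, and
\begin{equation}
\dot L=1-\kappa L/y,\qquad \dot R=-1+\kappa R/y .
\label{LR}
\end{equation}
The dipolar energy is $E_d=-\int d\nu\int_0^NL\,dm$. If $n$ is log-concave, then $n(z-r)/n(z)$ is nondecreasing in $z$ and $n(z+r)/n(z)$ is nonincreasing. Therefore
\begin{equation}
L/y\ \text{is nondecreasing},\qquad R/y\ \text{is nonincreasing}.
\label{mono}
\end{equation}

The Euler-Lagrange equation of Eq.~\eqref{Fy} is a balance of pressures,
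\begin{equation}
-\tfrac14y^2\ddot y+P(y)=P_{\rm tr}+\Pi .
\label{EL}
\end{equation}
The pressures exerted by the trap and by the attraction are both nonnegative:
\begin{equation}
P_{\rm tr}(m)=\frac{\omega^2}{N}\iint_{m_1<m<m_2}D\,dm_1dm_2=-\omega^2\int_0^mz\,dm',\qquad
\Pi(m)=\int\kappa LR\,d\nu .
\label{press}
\end{equation}
Appendix~\ref{app:exist} constructs a concave solution $y$ of Eq.~\eqref{EL} that has finite energy and is symmetric about $N/2$. From now on $y$ denotes this solution. Concavity gives
\begin{equation}
y(m)\ge c\,\min(m,N-m),\qquad c=2n(0)/N .
\label{tent}
\end{equation}
It also gives $y\dot y\to0$ at both ends, since $0\le y\dot y\le y^2/m\le\int_0^m\dot y^2dm'$ near $m=0$.

\subsection{The ground state}

Let $\tilde n$ be any positive density of finite energy, not necessarily log-concave. A tilde marks the quantities built from it. Put $\beta=R/L$. Equations~\eqref{LR} give $\dot\beta L=-(1+\beta-2\kappa R/y)$, and with this one verifies the identity
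\begin{equation}
\tilde L-L+\frac12\frac{d}{dm}\left[\beta(\tilde L^2-L^2)\right]
=\frac{\kappa LR}{y^2}(\tilde y-y)+\frac{\dot\beta}{2}(\tilde L-L)^2-\kappa\beta\tilde y\left(\frac{\tilde L}{\tilde y}-\frac Ly\right)^2 .
\label{identity}
\end{equation}
By Eq.~\eqref{mono}, $\dot\beta\le0$. The last two terms are therefore nonpositive.

We integrate Eq.~\eqref{identity} over $m$ and examine the boundary terms. At both ends, $\beta L^2=LR\to0$. At $m=N$, the term $\beta\tilde L^2\ge0$ may be dropped. Near $m=0$, Eq.~\eqref{tent} gives $L\ge\int_0^m(m_1/m)^{\kappa/c}dm_1=m/(1+\kappa/c)$, so $\beta\tilde L^2\le N(1+\kappa/c)m\to0$. Integrating also over $\nu$, we obtain the tangent-plane inequality
\begin{equation}
\tilde E_d-E_d\ \ge\ -\int_0^N\frac{\Pi}{y^2}(\tilde y-y)\,dm .
\label{tangent}
\end{equation}

Next we multiply Eq.~\eqref{EL} by $(\tilde y-y)/y^2$ and integrate by parts. To justify this at the endpoints, we test with $(\tilde y-\eta)_+$ and $(y-\eta)_+$ and let $\eta\downarrow0$. Monotone convergence applies because $-\ddot y\ge0$. The terms are separately integrable because $P_{\rm tr},\Pi\ge0$ and $\varepsilon'(y)$ is bounded above. Combining the result with Eq.~\eqref{tangent} gives
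\begin{equation}
F_0[\tilde n]-F_0[n]\ \ge\ \int_0^N\left[\frac{(\dot{\tilde y}-\dot y)^2}{8}+\Delta+\frac{P_{\rm tr}}{y^2}(\tilde y-y)\right]dm ,
\label{master}
\end{equation}
where $\Delta=\varepsilon(\tilde y)-\varepsilon(y)-\varepsilon'(y)(\tilde y-y)\ge0$. The dipolar kernel no longer appears on the right.

It remains to estimate the trap term. From Eq.~\eqref{press}, $\int(P_{\rm tr}/y)\,dm=\omega^2S$, and
\begin{equation}
\int_0^N\frac{P_{\rm tr}\,\tilde y}{y^2}\,dm=\frac{\omega^2}{N}\iint_{m_1<m_2}D\int_{m_1}^{m_2}\frac{\tilde y}{y^2}\,dm
\ \ge\ \frac{\omega^2}{N}\iint_{m_1<m_2}\frac{D^3}{\tilde D}\ \ge\ \frac{\omega^2S}{b}.
\end{equation}
The first inequality is Cauchy-Schwarz. The second is H\"older's inequality, with $\iint D^2=NS$ and $\iint\tilde D^2\le N\tilde S$.

Adding the trap energies gives Eq.~\eqref{global}, with the extra term $\frac18\int(\dot{\tilde y}-\dot y)^2dm$ on the right. Equation~\eqref{global} extends by continuity to densities with zeros. Its bracket equals $(b-1)^2(b+2)/(2b)\ge0$, so $n$ is a global minimizer.

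The square root of any minimizer is a nonnegative solution of the stationary GPE, which is a Schr\"odinger equation with a continuous potential. It is therefore strictly positive. The extra term then forces $\tilde y=y$, and $b=1$ excludes a translation. This proves statement (i).

\subsection{The frequency bound}

Take $\xi$ with $\int n\xi\,dz=0$, and let $s=\xi'(z)$. The displacement preserves the labels $m$ and changes $y$ into $y/(1+ts)$. We insert this into Eq.~\eqref{master}, add the trap energy, and expand in $t$. The linear terms cancel because $\int P_{\rm tr}s\,dz=\omega^2\int nz\xi\,dz$. The quadratic terms give
\begin{equation}
Q[\xi]\ \ge\ \omega^2\|\xi\|^2+K+\int\left(nP'-2P+2P_{\rm tr}\right)s^2dz,\qquad
K=\frac14\int_0^N\left[\frac{d(ys)}{dm}\right]^2dm .
\label{Q}
\end{equation}

We need three estimates. The first is a weighted Poincar\'e inequality of Chernoff-Cacoullos type~\cite{chernoff}, which follows from Cauchy-Schwarz:
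\begin{equation}
\|\xi\|^2=\frac1N\iint_{m_1<m_2}\left(\int_{z(m_1)}^{z(m_2)}s\,dz\right)^2
\le\frac1N\iint_{m_1<m_2}D\int_{z(m_1)}^{z(m_2)}s^2dz=\frac{1}{\omega^2}\int P_{\rm tr}s^2dz .
\label{poincare}
\end{equation}
The second follows from an integration by parts and Eq.~\eqref{EL}:
\begin{equation}
K=\frac14\int_0^N\left(y^2\dot s^2-y\ddot y\,s^2\right)dm\ \ge\ \int(P_{\rm tr}+\Pi-P)\,s^2dz\ \ge\ \int(P_{\rm tr}-P)\,s^2dz .
\label{K1}
\end{equation}
For the third, note that $s=y\dot\xi$. Equation~\eqref{tent} and Hardy's inequality on each half of $(0,N)$ give
\[
\int_0^Ns^2dm\ \ge\ \frac{c^2}{4}\int_0^N\left(\xi-\xi|_{z=0}\right)^2dm\ \ge\ \frac{c^2}{4}\|\xi\|^2 .
\]
On the other hand, $\int s^2dm=-\int\xi\,\frac{d(ys)}{dm}\,dm\le2\sqrt K\,\|\xi\|$. Hence
\begin{equation}
K\ \ge\ \tfrac14\left(n(0)/N\right)^4\|\xi\|^2 .
\label{K2}
\end{equation}

In Eq.~\eqref{Q}, we bound $\alpha K$ by Eq.~\eqref{K1} and $(1-\alpha)K$ by Eq.~\eqref{K2}. The coefficient of $s^2$ becomes $nP'-(2+\alpha)P+(2+\alpha)P_{\rm tr}$, which is at least $(2+\alpha)P_{\rm tr}$. Equation~\eqref{poincare} now yields Eq.~\eqref{mainalpha}. The choice $\alpha=0$ is always allowed, by Eq.~\eqref{poly}.

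In particular, the linearized stationary GPE at fixed $N$ has no real zero mode. Its spectrum is discrete, so the implicit function theorem applies. Together with uniqueness, it shows that the ground state is a continuously differentiable function of $\omega$, $N$ and the couplings.

Let $\hat Q$ be the operator representing $Q$ in the scalar product weighted by $n$. Linear response gives $\partial S/\partial\omega^2=-2\langle z,\hat Q^{-1}z\rangle$, while $S=\langle z,z\rangle$. Thus $\omega_b^2$ is a weighted harmonic mean of the squared internal frequencies, and
\begin{equation}
\Omega^2\le\omega_b^2\le Q[z]/S .
\label{sandwich}
\end{equation}
This completes the proof of statement (ii).

\subsection{Optimality and the role of the polarization angle}

The displacement $\xi=z$ is a dilation. Write $[\![f]\!]=\frac12\iint f(|z-z'|)\,n(z)n(z')\,dz\,dz'$. The first and second derivatives of $F$ under dilation give, at any angle,
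\begin{align}
\omega^2S&=2T+\int P\,dz+[\![rw']\!],\label{virial}\\
Q[z]&=\omega^2S+6T+\int nP'\,dz-[\![r^2w'']\!]
=3\omega^2S+2T+\int(nP'-2P)\,dz-[\![(r^2w')']\!].
\label{Qz}
\end{align}

\emph{The constant $3$ is optimal at every $\theta\le\theta_m$.} Fix $w$, $N$ and $\omega$, take $e=gn^2/2$, and let $g\to\infty$. All dipolar terms stay bounded, while the Thomas-Fermi energy $E_{TF}\propto g^{2/3}$ diverges. A smoothed Thomas-Fermi profile gives $\min F\le E_{TF}[1+o(1)]$. Since also $F\ge T+E_{TF}-O(1)$, we have $T=o(E_{TF})$. Equation~\eqref{virial} then gives $\frac32\omega^2S=E_{TF}[1+o(1)]$. By Eqs.~\eqref{sandwich} and \eqref{Qz}, $\omega_b^2\to3\omega^2$.

\emph{The bound fails for $\theta>\theta_m$.} Take $V>0$ and $e=0$. By Eq.~\eqref{U}, for $r\ge0$,
\[
-w(r)=-w(0)-fr+\chi(r),\qquad 0\le\chi\le kr^2/2,\qquad 0\le-w''\le k,
\]
with $f=4V/l_\perp$ and $k=3\sqrt{2\pi}\,V/l_\perp^2$. Up to a constant,
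\[
F=T+\frac{\omega^2}{2}\int_0^N\left[z(m)-z_*(m)\right]^2dm+[\![\chi]\!],\qquad z_*=f\,(2m-N)/\omega^2,
\]
where $0\le[\![\chi]\!]\le kNS/2$. Let $l_\perp\to\infty$ with $V\propto l_\perp^{3/2}$, so that $f\to\infty$ and $k\to0$. A smoothed flat profile makes this expression $o(f^2)$. The minimizer therefore has $T=o(f^2)$ and $S$ of order $f^2$, and
\[
\omega_b^2\le Q[z]/S\le\omega^2+6T/S+kN\longrightarrow\omega^2 .
\]
These parameters are far from experimental ones, but they show that the restriction on the angle cannot be removed.

\subsection{Comparison with the predicted dip}

Statement (ii) with $w=0$ applies to the functional of Ref.~\cite{depalo}. A value $\omega_b^2<3\omega^2$ is possible there only if the approximate equation of state violates condition~\eqref{C}. None of the equations of state of Sec.~\ref{sec:eos} produces a dip, with or without the nonlocal kernel.

The following estimate is heuristic, but it suggests how a violation arises. A weakly interacting contact gas with coupling $v_0$ has $e=v_0n^2/2-\frac{2}{3\pi}(v_0n)^{3/2}$. First-order perturbation theory about a reference coupling $g_r$ replaces this by
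\begin{equation}
e\simeq\frac{v_0n^2}{2}-\frac{\sqrt{g_r}}{3\pi}\,(3v_0-g_r)\,n^{3/2}.
\end{equation}
For $g_r>3v_0$ the resulting $\mu$ is concave, although the exact one is convex.

Now treat the dipolar interaction as having zero range, so that $v_0=g-4|V|l_\perp$. The reference coupling of Ref.~\cite{depalo} is $g_r=g-3.6|V|l_\perp$, and convexity is lost when $v_0<0.2|V|l_\perp$. That work uses $\theta=0$, $N=20$, $|V|l_\perp^3=195\,a_0$, $l_\perp=57.3$~nm and $a_{ho}=\omega^{-1/2}=24000\,a_0$. The condition then reads $|a_{1D}|=2/g_{1D}>7.8\times10^3a_0$, or $\Lambda=Na_{1D}^2/a_{ho}^2>2.1$. This is close to the reported onset of the dip, $\Lambda\approx2$.

\subsection{Consequence for the many-body Hamiltonian}

Let $S_N=\langle\sum_iz_i^2\rangle$ in the exact ground state of Eq.~\eqref{H}, and define $\omega_{b,N}$ from $S_N$ by the sum rule~\eqref{defs}. Consider the limit
\begin{equation}
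N\to\infty,\qquad \omega=\omega_0/N,\qquad l_\perp=Nl_0,\qquad g>0\ \text{and}\ G\ge0\ \text{fixed}.
\label{kac}
\end{equation}
The density and the Lieb-Liniger parameter $g/n$ stay finite, while the number of atoms within the dipolar range diverges. The ratio $G/g$ is arbitrary, so self-bound states are included. For $\theta\le\theta_m$ and any $0<\omega_1<\omega_2$, we claim that
\begin{equation}
\lim_{N\to\infty}\ \frac{1}{\ln(\omega_2/\omega_1)}\int_{\omega_1}^{\omega_2}\frac{\omega^2}{\omega_{b,N}^2}\,\frac{d\omega_0}{\omega_0}\ \le\ \frac13 .
\label{exact}
\end{equation}
Thus the exact frequency obeys the bound on average over every fixed window of trap frequencies, however narrow.

To prove this, write the sum rule as
\begin{equation}
\frac{\omega^2}{\omega_b^2}=-\frac14\,\frac{\partial\ln S}{\partial\ln\omega}.
\label{logS}
\end{equation}
By Eq.~\eqref{main}, $\omega^{4/3}S$ increases with $\omega$. Since $\partial\min F/\partial\omega^{2/3}=\frac32\omega^{4/3}S$, the minimum of $F$ is convex in $\omega^{2/3}$.

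Take $e=e_{LL}$. Appendix~\ref{app:kac} shows that $\min F/N$ and the exact energy per particle $E_N/N$ have the same limit $\mathcal E(\omega_0)$. This limit is convex in $\omega_0^{2/3}$. By the variational principle it is also concave in $\omega_0^2$, so it is differentiable. Put $\sigma=2\,\partial\mathcal E/\partial\omega_0^2$. Then $\omega_0^{4/3}\sigma$ is nondecreasing, and $\sigma>0$ because $\mathcal E\to\infty$ as $\omega_0\to\infty$.

Each $E_N$ is concave in $\omega_0^2$, so the derivatives converge: $S_N/N^3\to\sigma$. By Eq.~\eqref{logS}, the integral in Eq.~\eqref{exact} tends to $\frac14\ln[\sigma(\omega_1)/\sigma(\omega_2)]\le\frac13\ln(\omega_2/\omega_1)$, as claimed.

\section{Conclusions}
\label{sec:concl}

We have shown that, in generalized Gross-Pitaevskii theory with a convex local chemical potential, attractive dipoles cannot bring any internal mode down to $\sqrt3\,\omega$. The bound is optimal. It holds with the full dipolar kernel and the exact Lieb-Liniger energy, for all atom numbers and interaction strengths. The ground state is unique and log-concave, so it neither fragments nor undergoes a first-order transition. Within this theory, a rise of the breathing frequency with attraction is a smooth crossover to a self-bound state.

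For the many-body Hamiltonian we have proved only the averaged bound~\eqref{exact}, in the limit~\eqref{kac}. The dysprosium experiments have $nl_\perp<1$ and a few tens of atoms, and whether the bound holds exactly in that regime remains open. A measured value $\omega_b^2<3\omega^2$ below the magic angle would point to physics outside the class treated here, such as transverse excitations or a chemical potential that is not convex.

\appendix

\section{Convexity of the Lieb-Liniger chemical potential}
\label{app:LL}

Let $\mathcal K$ be convolution on $[-B,B]$ with $\mathcal K(k)=g/[\pi(k^2+g^2)]$, and let $A=1-\mathcal K$. Define $f_0=A^{-1}1$, $f_1=A^{-1}k$ and $f_2=A^{-1}(k^2/2)$. The Bethe Ansatz~\cite{LL} gives $2\pi n=\int f_0\,dk$ and $2\pi e_{LL}=\int f_2\,dk$.

We first recall the standard expression for the compressibility. Differentiating with respect to the endpoints gives $\pi\,dn/dB=f_0(B)^2$ and $\pi\,de_{LL}/dB=f_0(B)f_2(B)$. The dressed energy $f_2-\mu f_0$ therefore vanishes at $\pm B$. Consequently its $k$ derivative is $f_1$ and its $B$ derivative is $-f_0\,d\mu/dB$, so $d\mu/dB=f_1(B)/f_0(B)$. Integrating $Af_0'=-f_0(B)[\mathcal K(k-B)-\mathcal K(k+B)]$ against $f_1$ gives $f_0(B)f_1(B)=\pi n$. Altogether,
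\begin{equation}
\mu'(n)=\frac{n}{(dn/dB)^2}=\frac14\left(\frac{d\sqrt n}{dB}\right)^{-2}.
\end{equation}
It thus suffices to prove that $\sqrt n$ is concave in $B$.

As Gaudin observed~\cite{gaudin}, $Af_0=1$ is Love's equation for the circular plate capacitor~\cite{love}. Place a disc of radius $B$, held at potential $1$, parallel to a grounded plane and at height $g/2$ above it. Let $u$ be the potential in the upper half-space that vanishes at infinity. On the axis, at height $Z>g/2$, Love's solution is
\begin{equation}
u=\frac1\pi\int_{-B}^Bf_0(k)\left[\frac{1}{Z-g/2+ik}-\frac{1}{Z+g/2+ik}\right]dk=\frac{2gn}{Z^2}+O(Z^{-4}).
\label{far}
\end{equation}

The field $\nabla u$ vanishes nowhere between the conductors. To see this, extend $u$ by zero below the plane, which makes it subharmonic off the disc. Let $X_c$ be the center of the disc. For $\lambda>1$, the maximum principle gives $u(X_c+\lambda(X-X_c))\le u(X)$. The harmonic function $(X-X_c)\cdot\nabla u$ is therefore nonpositive, and by the strong maximum principle it is strictly negative.

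Let $u_0$, $u_1$ and $u$ correspond to the radii $B_0$, $B_1$ and $(B_0+B_1)/2$. Following the method of Gabriel and Borell~\cite{borell}, we show that
\begin{equation}
u\left(\frac{X_0+X_1}{2}\right)\ge\min\{u_0(X_0),u_1(X_1)\}.
\label{BM}
\end{equation}

Fix $0<\tau<1$, and put $\psi=u^\tau$ and $X=(X_0+X_1)/2$. Suppose that $\min\{u_0(X_0),u_1(X_1)\}-\psi(X)$ has a positive supremum. It is attained, since the potentials decay. At the maximum, all three points lie above the plane and $X$ is off its disc, so $p=\nabla\psi(X)\neq0$.

We must have $u_0(X_0)=u_1(X_1)$, because otherwise the point with the larger value could be moved to lower $\psi$. The common value $u_*$ is less than $1$, because otherwise $X$ would lie on its disc. Moving one $X_i$ in any direction that increases $u_i$ cannot decrease $\psi$. Hence $\nabla u_i(X_i)=a_ip$ with $a_i>0$.

For a unit vector $d$, consider the curves
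\[
X_i(t)=X_i+\frac{t\,d}{a_i}-\frac{t^2}{2}\,\frac{\partial_d^2u_i}{a_i^3}\,\frac{p}{|p|^2}.
\]
Along them, $u_i=u_*+t\,p\cdot d+o(t^2)$ for both $i$. The second-order condition at the maximum is therefore
\[
\frac14\left(\frac1{a_0}+\frac1{a_1}\right)^2\partial_d^2\psi-\frac12\sum_i\frac{\partial_d^2u_i}{a_i^3}\ge0 .
\]
Summing over three orthogonal directions gives $\nabla^2\psi\ge0$. But $\nabla^2\psi=\tau(\tau-1)u^{\tau-2}|\nabla u|^2<0$, a contradiction. Letting $\tau\to1$ proves Eq.~\eqref{BM}.

Finally, place $X_i$ on the axis at height $Z\sqrt{n(B_i)}$ and let $Z\to\infty$. Equations~\eqref{far} and \eqref{BM} give
\[
\sqrt{n\big((B_0+B_1)/2\big)}\ \ge\ \tfrac12\sqrt{n(B_0)}+\tfrac12\sqrt{n(B_1)} .
\]
Thus $\sqrt n$ is concave in $B$, and $\mu$ is convex in $n$.

\section{Construction of a log-concave stationary profile}
\label{app:exist}

We minimize Eq.~\eqref{Fy} over nonzero concave functions $y\in H_0^1(0,N)$ that are symmetric about $N/2$. We then show that the concavity constraint is inactive.

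Convexity gives $\varepsilon(y)\ge-C(1+y)$, and $w$ is bounded. A minimizing sequence is therefore bounded in $H^1$, and a subsequence converges weakly and uniformly. The limit is nonzero, since otherwise the trap energy would diverge. By lower semicontinuity it is a minimizer. It obeys Eq.~\eqref{tent} and defines an even log-concave density, extended by zero if its support is bounded.

For variations $\delta y\in H_0^1$ with $|\delta y|\le Cy$, dominated convergence gives
\[
\delta F=\int_0^N\left(\tfrac14\dot y\,\delta\dot y-q\,\delta y\right)dm,\qquad q=\frac{h}{y^2},\qquad h=P_{\rm tr}+\Pi-P(y).
\]
Here $q$ is continuous on $(0,N)$ and $qy$ is integrable. Let $\mathcal G(m,m')$ be the Dirichlet Green function of $-d^2/dm^2$. The variation in the direction $\mathcal G(m,\cdot)$ is
\[
\zeta(m)=\tfrac14y(m)-\int_0^N\mathcal G(m,m')\,q(m')\,dm' .
\]
This function is continuous and symmetric, and it vanishes at $0$ and $N$.

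Adding a positive multiple of $\mathcal G(m,\cdot)+\mathcal G(N-m,\cdot)$ preserves the constraints, so $\zeta\ge0$. The variation $\delta y=y$ is allowed with either sign, so the integral of $\zeta$ against the positive measure $-\ddot y$ vanishes. Hence $y$ is linear on every interval where $\zeta>0$.

Suppose that $(m_-,m_+)$ is a maximal such interval. On it $\ddot\zeta=q$, so $h<0$ somewhere inside. We claim that $h>0$ at points arbitrarily close to $m_-$. There are two cases.

If $m_->0$, then $\zeta$ has a minimum there. It is the sum of a concave function and a $C^1$ function, so both one-sided derivatives vanish at that minimum. As $\zeta>0$ just to the right, $q$ takes positive values there.

If $m_-=0$, then $y\propto m$ and $z\to-\infty$ as $m\to0$. Equation~\eqref{press} gives $P_{\rm tr}/y\to\infty$, while $P(y)/y=\mu-\varepsilon\to0$. Again $h>0$.

The same argument applies at $m_+$. Thus $h$ takes the signs $+,-,+$ in this order on the interval.

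On the other hand, Eqs.~\eqref{LR} and \eqref{press} give
\begin{equation}
-\frac{\dot h}{y}=\frac{\omega^2z}{y}+\int\kappa\,\frac{L-R}{y}\,d\nu+\mu'(y)\,\dot y .
\end{equation}
Each term on the right is nondecreasing on the interval. For the first, this holds because $n$ is even and nonincreasing for $z>0$. For the second, it is Eq.~\eqref{mono}. The third has derivative $\mu''(y)\dot y^2\ge0$, because $y$ is linear.

Hence $\dot h$ can change sign only once, from positive to negative. This excludes the pattern $+,-,+$. We conclude that $\zeta\equiv0$, which is Eq.~\eqref{EL}.

\section{Ground-state energy for many atoms per dipolar range}
\label{app:kac}

We use the box method of Lebowitz and Penrose, in Lieb's quantum version~\cite{kacref}. In the limit~\eqref{kac}, put $x=z/N$. Then $w(z)=w_0(x)/N$, where $w_0$ is fixed, bounded and Lipschitz. Define
\begin{equation}
\mathcal E=\inf_{\rho\ge0,\ \int\rho\,dx=1}\left\{\int\left[e_{LL}(\rho)+\frac{\omega_0^2x^2}{2}\rho\right]dx-\frac12\iint w_0(x-x')\rho(x)\rho(x')\,dx\,dx'\right\}.
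\label{TF}
\end{equation}
For $n(z)=\rho(z/N)$, the quantity $F/N$ equals the expression in braces plus $N^{-2}T[\rho]$. Approximation by smooth profiles gives $\min F/N\to\mathcal E$.

Divide the line into boxes of length $\ell=\eta N$. Let $E^{\rm Dir}(M,\ell)$ and $E^{\rm Neu}(M,\ell)$ be the Lieb-Liniger ground-state energies of $M$ atoms in one box, with Dirichlet and Neumann conditions. At fixed density, $E^{\rm Dir}/\ell\to e_{LL}(M/\ell)$ as $\ell\to\infty$~\cite{gaudin}. Symmetrized products of Dirichlet ground states reproduce any compactly supported step profile $\rho$. Letting $N\to\infty$ and then $\eta\to0$, they give $\limsup E_N/N\le\mathcal E$.

For the lower bound we impose Neumann conditions between the boxes, which lowers the energy and fixes the occupation numbers. For $0<d\le\ell/2$, Robinson's inequality~\cite{robinson} states that
\[
E^{\rm Dir}(M,\ell+2d)\le E^{\rm Neu}(M,\ell)+CM/d^2 ,
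\]
with $C$ an absolute constant. It is obtained by reflecting the wave function in the walls and multiplying, for each atom, by a cutoff whose squares at mirror points sum to one. This does not increase the contact energy.

Adjacent Dirichlet boxes do not interact, so $E^{\rm Dir}(M,\ell')\ge\ell'e_{LL}(M/\ell')$ for every $\ell'$. Moreover, $e_{LL}/n^3$ is an increasing function of $g/n$. For every $M$ we therefore have
\[
E^{\rm Neu}(M,\ell)\ \ge\ (1+2d/\ell)^{-2}\,\ell\,e_{LL}(M/\ell)-CM/d^2 .
\]

Let $\rho$ equal $M/\ell$ on each box. If $x$ and $x_i$ lie in the same box, then $x_i^2\ge(1-\eta)x^2-\eta$. Replacing $w_0(x_i-x_j)$ by its average over the two boxes costs $O(\eta)$ per particle, and including the terms $i=j$ only lowers the energy.

Choose $d=\sqrt N$. The energy per particle is then at least the expression in braces in Eq.~\eqref{TF}, with its positive terms multiplied by $1-\eta-o(1)$, minus $O(\eta)+O(1/N)$. These errors are uniform in the occupation numbers. Since $w_0$ is bounded, letting $N\to\infty$ and then $\eta\to0$ gives $\liminf E_N/N\ge\mathcal E$.

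\end{document}
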